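\documentclass[a4paper,oneside,11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem*{thma}{Theorem A}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lk}{lk}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of rigidity for graphs of cyclic splittings of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Horbez and Wade that, for $N\ge 3$, the graphs of cyclic, of maximally-cyclic and of very small splittings of the free group $F_N$ all have isometry group $\Out(F_N)$. One argument covers the three graphs.
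\end{abstract}

\section*{Introduction}

A theorem of Ivanov \cite{Iva97} recovers the extended mapping class group of a closed orientable surface of genus at least three from its curve graph. Several complexes play the part of the curve graph for $\Out(F_N)$, and one expects them to be just as rigid when $N\ge 3$. This was established for the spine of Outer space by Bridson and Vogtmann \cite{BV01}, for the free splitting graph by Aramayona and Souto \cite{AS11} (with a second proof by Bering and Leininger \cite{BL22}), and for the free factor complex by Bestvina and Bridson \cite{BB23}. Horbez and Wade \cite{HW15} treated the cyclic splitting graph, which Mann \cite{Man14} had shown to be hyperbolic, along with two variants. Our purpose is to simplify the proof of their theorem.

By a \emph{splitting} we mean a minimal action of $F_N$, without inversions, on a simplicial tree that is not a point, considered up to equivariant homeomorphism. It is \emph{free} if its edge stabilizers are trivial, \emph{cyclic} if they are trivial or infinite cyclic, and \emph{maximally-cyclic} if they are trivial or maximal cyclic subgroups of $F_N$. A maximally-cyclic splitting is \emph{very small} if no nontrivial element fixes a tripod. When $T'$ results from collapsing some orbits of edges of $T$, we call $T'$ a \emph{collapse} of $T$, and $T$ a \emph{refinement} of $T'$. The cyclic, maximally-cyclic and very small splittings are the vertices of graphs $FZ_N$, $FZ_N^{max}$ and $VS_N$ respectively, in which each splitting is joined to its proper collapses. The isometries of these graphs are their graph automorphisms, and $\Out(F_N)$ acts on each of them by twisting the actions.

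\begin{thma}[Horbez--Wade \cite{HW15}]
Let $N\ge 3$, and let $\cG$ be $FZ_N$, $FZ_N^{max}$ or $VS_N$. Then the action of $\Out(F_N)$ on $\cG$ defines an isomorphism $\Out(F_N)\to\Isom(\cG)$.
\end{thma}

We keep the plan of \cite{HW15}, which to our knowledge contains the only earlier proof: show that isometries preserve the free splittings, show that an isometry fixing all of them is trivial, and apply the theorem of Aramayona and Souto. The other results we quote (Theorems \ref{ss}, \ref{normal} and \ref{free-edge}) are general facts about splittings that are also taken from the literature in \cite{HW15}. No result proved in \cite{HW15} is used, and neither is the Bestvina--Feighn bound \cite{BF91}.

Both steps become simpler. For the first, Horbez and Wade argue separately for each graph, and for $FZ_N^{max}$ they need an induction involving cylinders. We use a single criterion: a maximal splitting is free as soon as each of its orbits of edges can be exchanged for another one, and in only finitely many ways. For the second step, they divide one-edge splittings into good and bad ones, according to the smallest free factor containing the edge group, and they compare two good splittings in twelve cases and two bad ones in two more. We observe instead that compatibility with free splittings detects which half-edges stay together when a vertex is blown up (Lemma \ref{blocks}). This forces the edge group of the image of a splitting $T$ to be conjugate into that of $T$. The inverse isometry gives the opposite inclusion, and the image of $T$ can then be read off.

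Several ingredients are borrowed. Our \emph{blocks} are a version for trees of the ideal edges of Culler and Vogtmann \cite{CV86}, which were made equivariant by Krsti\'c and Vogtmann \cite{KV93}. The idea of testing collapses of a maximal splitting for finite valence, and the two infinite families of folds in Lemma \ref{finite}, come from \cite[Section 3]{HW15}. Test splittings similar to those of Section \ref{s:fix} appear in \cite[Section 5]{HW15}. The number of maximal simplices around a face of codimension one is already used in \cite{AS11}, for the sphere complex.

\section{Refining cyclic splittings of $F_N$}\label{s:refine}

We fix $N\ge 3$ and one of the three graphs $\cG$. We always erase the \emph{redundant} vertices of a splitting, i.e.\ the vertices of valence two whose stabilizer fixes both incident edges. A \emph{$k$-edge splitting} has $k$ orbits of edges, and a \emph{$\Z$-splitting} is a one-edge splitting with infinite cyclic edge stabilizers. A one-edge splitting is \emph{separating} or \emph{nonseparating} according to whether its quotient graph is a segment or a loop. Two splittings are \emph{compatible} if they have a common refinement.

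\paragraph*{Three known results.}

\begin{theo}[Scott--Swarup {\cite[Theorem 2.5]{SS00}}, see also {\cite[Appendix A]{GL17}}]\label{ss}
Taking the set of one-edge collapses is a bijection from the cyclic splittings of $F_N$ to the nonempty finite sets of pairwise compatible one-edge cyclic splittings. Distinct orbits of edges give distinct one-edge collapses, and refinement corresponds to inclusion.
\end{theo}

It follows that a collapse map between two given cyclic splittings is unique. Indeed, two such maps collapse the same edges, so they differ by an equivariant automorphism of the target. This automorphism moves points a bounded distance, so it fixes every end, and it is the identity because the tree is not a line.

\begin{theo}[Shenitzer \cite{She55}, Swarup \cite{Swa86}, see also {\cite[Theorem 1.1]{Cas12}}]\label{normal}
For every $\Z$-splitting $T$, there are a nontrivial free product decomposition $F_N=A\ast B$ and an infinite cyclic subgroup $C\subsetneq A$ such that
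\begin{itemize}
\item if $T$ is separating, it is the Bass--Serre tree of $A\ast_C(C\ast B)$;
\item if $T$ is nonseparating, then $B=\langle t\rangle$ and $T$ is the Bass--Serre tree of the HNN extension $(A\ast t^{-1}Ct)\ast_C$ with stable letter $t$.
\end{itemize}
\end{theo}

\begin{theo}[see Wilton {\cite[Theorem 18]{Wil12}}]\label{free-edge}
If all edge stabilizers of a splitting $R$ of $F_N$ are infinite cyclic, then some vertex group splits freely relative to its incident edge groups. In particular, $R$ is compatible with a one-edge free splitting.
\end{theo}

\paragraph*{Links and attaching maps.}

If $\cG=FZ_N$, we call every cyclic subgroup of $F_N$ \emph{admissible}. If $\cG$ is $FZ_N^{max}$ or $VS_N$, which we call the \emph{maximally-cyclic case}, the admissible subgroups are the trivial group and the maximal cyclic subgroups. A splitting is admissible if its edge stabilizers are. (No condition is put on tripods, even when $\cG=VS_N$.)

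Let $\cG'$ be the graph of admissible one-edge splittings, in which distinct compatible splittings are adjacent, and let $FS'_N$ be the subgraph spanned by the free ones. Theorem \ref{ss} identifies admissible splittings with the finite nonempty cliques of $\cG'$, so $\Aut(\cG')$ acts on them. The \emph{link} $\lk(R)$ of an admissible splitting $R$ is the set of vertices of $\cG'$ that are adjacent to every vertex of the clique $R$. For $U\in\lk(R)$, we write $R\vee U$ for the splitting obtained by adding $U$ to this clique.

Let $v$ be a vertex of $R$, with stabilizer $G_v$. The half-edges at $v$ are called \emph{directions}, and form a $G_v$-set $\Delta_v$. A direction is \emph{free} if its stabilizer is trivial. Given $U\in\lk(R)$, let $Y$ be the preimage of $v$ in $R\vee U$. This is a $G_v$-tree, and the $F_N$-stabilizers of its points lie in $G_v$. It is a point except when $v$ is in one particular orbit, and then it has a single $G_v$-orbit of edges, whose stabilizers are edge stabilizers of $U$. Each direction at $v$ lifts to a direction at a vertex of $Y$. This defines the $G_v$-equivariant \emph{attaching map} $\pi:\Delta_v\to Y$ of $U$ at $v$. Since $R\vee U$ is minimal and has no redundant vertex,
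\begin{equation}\tag{$\star$}\label{hull}
\text{$Y$ is the convex hull of $\pi(\Delta_v)$, and each leaf of $Y$ has at least two preimages.}
\end{equation}

\paragraph*{Blocks.}

A \emph{block} at $v$ is a subset $D\subseteq\Delta_v$ such that distinct $G_v$-translates of $D$ are disjoint, the setwise stabilizer $G_D$ of $D$ is admissible, and both $D$ and $\Delta_v\smallsetminus D$ have at least two elements. Given a block, detach its directions from $v$, attach them to a new vertex $v_D$, and join $v_D$ to $v$ by a new edge. Doing this equivariantly produces a tree $R_D$, in which $v_D$ and the new edge have stabilizer $G_D$. This tree has no leaf and no redundant vertex, so it is a splitting with one more orbit of edges than $R$. Thus $R_D=R\vee T_D$ for a one-edge splitting $T_D\in\lk(R)$, which only depends on the orbit of $D$.

Here are two examples, for $G_v\neq 1$. If $d$ is a free direction and $C\subsetneq G_v$ is a nontrivial admissible subgroup, then $Cd$ is a block with stabilizer $C$. If $x$ and $y$ are free directions in distinct $G_v$-orbits, then $\{x,y\}$ is a block, and $T_{\{x,y\}}$ is a free splitting.

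\begin{lemma}\label{blocks}
Let $v$ be a vertex of an admissible splitting $R$.
\begin{enumerate}
\item Distinct blocks at $v$ that share a direction define distinct splittings.
\item If the attaching map of $U\in\lk(R)$ at $v$ is constant on a block $D$, then $U$ is compatible with $T_D$.
\item Suppose that $G_v\neq 1$, and let $x,y\in\Delta_v$ be free directions in distinct $G_v$-orbits. A $\Z$-splitting $U\in\lk(R)$ is compatible with $T_{\{x,y\}}$ if and only if its attaching map satisfies $\pi(x)=\pi(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point holds because $D$ is a fibre of the attaching map of $T_D$. For the second, detach $D$ from the vertex $\pi(D)$ of $R\vee U$ in the way described above. The resulting tree collapses onto both $R\vee U$ and $R_D$.

One implication of the third point follows from the second. For the other, suppose that $U$ and $T_{\{x,y\}}$ are compatible, and consider the preimage of $v$ in $R\vee U\vee T_{\{x,y\}}$. If $\pi(x)\neq\pi(y)$, then an edge $e$ coming from $U$ separates $x$ from $y$ in this tree. Let $w\neq 1$ fix $e$. The segments from $x$ to $wx$ and from $y$ to $wy$ lie on opposite sides of $e$, so they are disjoint. But both contain the edge coming from $T_{\{x,y\}}$ that separates $\{x,y\}$ from the rest of $\Delta_v$, a contradiction.
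\end{proof}

\begin{rk}\label{rose}
Theorem \ref{normal} describes every admissible $\Z$-splitting $T$ by a block. Let $R$ be the free splitting whose quotient is a rose with vertex group $A$ and with one petal for each element $b$ of a basis of $B$. Let $v$ be the vertex fixed by $A$. The set $I$ of directions pointing from $v$ to the vertices $b^{\pm1}v$ meets each $A$-orbit in $\Delta_v$ exactly once.
\begin{itemize}
\item If $T$ is separating, then $T=T_D$ with $D=CI$. The translates of $D$ partition $\Delta_v$, and each of them meets at least two $A$-orbits.
\item If $T$ is nonseparating, then $T=T_{Cd}$, where $d$ points to $tv$. Here $A$ has rank $N-1\ge 2$, and $\Delta_v$ consists of two $A$-orbits.
\end{itemize}
In both cases, one checks this by collapsing the petals in the refined graph of groups.
\end{rk}

\section{Reduction to one-edge splittings}\label{s:one-edge}

In this section we embed $\Isom(\cG)$ into $\Aut(\cG')$. We begin with a constraint on splittings with finite link, which will also be the main tool of Section \ref{s:free}.

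\begin{lemma}\label{finite}
Let $R$ be an admissible splitting with finite link, and let $d$ be a free direction at a vertex $v$ with $G_v\neq 1$. Then we are in the maximally-cyclic case, the group $G_v$ is maximal cyclic, and it fixes every direction in $\Delta_v\smallsetminus G_vd$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{blocks}(1) to the blocks $Cd$, we see that $G_v$ contains only finitely many admissible subgroups $C$. So we are in the maximally-cyclic case. Then $G_v$ is closed under taking roots: if $g^k\neq 1$ fixes $v$, then $g$ fixes some vertex $u$, and the segment $[u,v]$ is fixed by $g^k$, hence by $g$. Thus $G_v$ is a finite union of maximal cyclic subgroups of $F_N$. Being free, it equals one of them.

If some direction $y\notin G_vd$ were free, the blocks $\{d,gy\}$ with $g\in G_v$ would give infinitely many elements of $\lk(R)$. So the stabilizer of $y$ is a nontrivial admissible subgroup of $G_v$, which must be $G_v$.
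\end{proof}

\begin{cor}\label{infinite}
Every vertex $T$ of $\cG'$ has infinite link.
\end{cor}

\begin{proof}
If $T$ is free, it has a noncyclic vertex group because $N\ge 3$, so Lemma \ref{finite} shows that $\lk(T)$ is infinite. Otherwise we use Remark \ref{rose}. In the separating case, the vertex $v_D$ of $R\vee T$ has stabilizer $C$ and at least two orbits of free directions. In the nonseparating case, the vertex $v$ of $R\vee T$ has noncyclic stabilizer and a free direction. By Lemma \ref{finite}, the subset $\lk(R\vee T)$ of $\lk(T)$ is infinite.
\end{proof}

\begin{prop}\label{restrict}
The isometries of $\cG$ preserve the set of one-edge splittings, and restriction to this set is an injective homomorphism $\Isom(\cG)\to\Aut(\cG')$.
\end{prop}

\begin{proof}
We first check that all admissible one-edge and two-edge splittings belong to $\cG$, which is only an issue for $VS_N$. If $g\neq 1$ fixes edges $e$ and $he$ of a maximally-cyclic splitting, then $h$ normalizes the maximal cyclic group $G_e$, so $h\in G_e$ and $he=e$. The edges of a tripod fixed by $g$ would therefore lie in three different orbits.

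Consider the following property of a vertex $T$ of $\cG$: there are finitely many neighbours $T_1,\dots,T_n$ of $T$ such that every neighbour of $T$ is equal or adjacent to some $T_i$. It holds if $T$ has at least two orbits of edges, as we can take for the $T_i$ the proper collapses of $T$ in $\cG$. It fails if $T$ is a one-edge splitting. Indeed, the $T_i$ are then proper refinements of $T$, and Corollary \ref{infinite} provides $U\in\lk(T)$ which is a collapse of none of them. The neighbour $T\vee U$ of $T$ is neither equal nor adjacent to any $T_i$.

So isometries preserve the one-edge splittings. Two of these are compatible exactly when they have a common neighbour in $\cG$, so each isometry induces an automorphism of $\cG'$. Injectivity holds because every other vertex of $\cG$ is determined by its one-edge neighbours (Theorem \ref{ss}).
\end{proof}

\section{Recognizing free splittings}\label{s:free}

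We now show that $FS'_N$ is invariant under $\Aut(\cG')$. Call an admissible splitting $R$ \emph{thick} if $\lk(R)$ is empty, and collapsing any one orbit of edges of $R$ gives a splitting whose link is finite and has at least two elements. Thickness is preserved by $\Aut(\cG')$. A \emph{Cayley tree} is the Cayley graph of $F_N$ with respect to a basis.

\begin{lemma}\label{cayley}
Every Cayley tree has finite link, and is a collapse of a thick splitting.
\end{lemma}

\begin{proof}
Suppose that $F_N$ acts freely on a splitting $R$, and let $U\in\lk(R)$. The preimage in $R\vee U$ of a vertex of $R$ has at most one edge, so $U$ is defined by a block, by \eqref{hull}. As $R$ is locally finite, $\lk(R)$ is finite. It is empty if $R$ is trivalent, and by Lemma \ref{blocks}(1) it has at least three elements if $R$ has a vertex of valence four.

Let $\Gamma$ be a cycle of length $2N-2$ in which every second edge has been doubled. This is a trivalent graph of rank $N$ with no loop-edge. Collapsing any one edge is a homotopy equivalence and creates a vertex of valence four. So the universal cover of $\Gamma$ is thick, however we identify $\pi_1(\Gamma)$ with $F_N$. Collapsing a maximal subtree of $\Gamma$ gives a rose, and the identification can be chosen so that its petals represent any given basis.
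\end{proof}

\begin{prop}\label{thick}
Every thick splitting is free.
\end{prop}

\begin{proof}
Suppose that $R$ is thick and not free. Since $\lk(R)$ is empty, Theorem \ref{free-edge} shows that $R$ also has an edge with trivial stabilizer. By connectedness, there is an edge $e$ with $G_e\neq 1$, one of whose endpoints carries a free direction $d$. Let $Q$ be obtained by collapsing the orbit of $e$, and write $R=Q\vee E$. Let $v\in Q$ be the image of $e$, and let $C=G_v$.

By Lemma \ref{finite} applied to $Q$, we are in the maximally-cyclic case, and $C$ is a maximal cyclic group that fixes all directions in $\Delta_v\smallsetminus Cd$. In particular $G_e=C$, so the preimage of $v$ in $R$ is just $e$. All of $Cd$ is attached to one endpoint of $e$, and by \eqref{hull} at least two directions are attached to the other. Hence $Cd$ is a block at $v$.

We claim that $T_{Cd}$ is compatible with every $U\in\lk(Q)$. Let $\pi:\Delta_v\to Y$ be the attaching map of $U$. It sends the nonempty set $\Delta_v\smallsetminus Cd$ into the subtree $\Fix(C)$ of $Y$. Suppose that $p=\pi(d)$ is not in $\Fix(C)$. No point of $\pi(\Delta_v)$ is further from $\Fix(C)$ than $p$. So \eqref{hull} shows that $p$ is a leaf of $Y$, and that $p=\pi(gd)=gp$ for some $g\neq 1$ in $C$. Then $g$ fixes the segment from $p$ to $\Fix(C)$. Edge stabilizers being closed under taking roots, so does $C$, a contradiction. Thus $C$ fixes $p$, the map $\pi$ is constant on $Cd$, and the claim follows from Lemma \ref{blocks}(2).

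As $\lk(R)$ is empty, the only element of $\lk(Q)$ that is compatible with $E$ is $E$ itself. The claim therefore gives first $T_{Cd}=E$, and then $\lk(Q)=\{E\}$. This contradicts the thickness of $R$.
\end{proof}

\begin{cor}\label{invariant}
Every automorphism $f$ of $\cG'$ satisfies $f(FS'_N)=FS'_N$.
\end{cor}

\begin{proof}
Let $S$ be a one-edge free splitting. It is compatible with the Cayley tree $R$ of a basis adapted to $S$. By Lemma \ref{cayley} and Proposition \ref{thick}, the splitting $f(R)$ is free and has finite link.

Suppose that $f(S)$ is a $\Z$-splitting. Then $f(S)\in\lk(f(R))$. Let $\pi:\Delta_v\to Y$ be its attaching map at a vertex $v$ for which $Y$ is not a point. We have $G_v\neq 1$, and all directions at $v$ are free. By Lemma \ref{finite}, we are in the maximally-cyclic case, and $G_v$ is cyclic and transitive on $\Delta_v$. The edges of $Y$ then have stabilizer $G_v$, so $G_v$ acts trivially on $Y$ and $\pi$ is constant. This contradicts \eqref{hull}. Hence $f(FS'_N)\subseteq FS'_N$, and the same holds for $f^{-1}$.
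\end{proof}

\section{An automorphism that fixes the free splittings is trivial}\label{s:fix}

In this section, $f$ is an automorphism of $\cG'$ that fixes every vertex of $FS'_N$. It fixes all free splittings, and permutes the admissible $\Z$-splittings. The same is true of $f^{-1}$. We will use this symmetry through the following fact, which is seen by comparing cyclically reduced lengths of generators: if $C'\subseteq C$ are infinite cyclic subgroups of $F_N$, and $C$ is conjugate into $C'$, then $C'=C$.

\begin{prop}\label{separating}
The automorphism $f$ fixes every separating $\Z$-splitting $T\in\cG'$.
\end{prop}

\begin{proof}
Write $T=T_D$, with $R$, $v$, $A$ and $C$ as in Remark \ref{rose}. As $f$ fixes $R$, we have $f(T)\in\lk(R)$. Let $\pi:\Delta_v\to Y$ be the attaching map of $f(T)$.

The splittings $T$ and $f(T)$ are compatible with the same free splittings. So by Lemma \ref{blocks}(3), two directions in distinct $A$-orbits have the same image under $\pi$ if and only if they lie in the same translate of $D$. These translates partition $\Delta_v$ and each meets at least two orbits, so they are exactly the nonempty fibres of $\pi$. Therefore the vertex $p=\pi(D)$ has stabilizer $C$, and $\pi(\Delta_v)=Ap$.

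The graph $Y/A$ has one edge. It is not a loop, for otherwise the free group $A$ would be an HNN extension of $C\cong\Z$ over $\Z$, i.e.\ a Baumslag--Solitar group. So it is a segment, and in the quotient of $R\vee f(T)$ all petals are attached to one of its endpoints. We have shown that $f(T)$ is separating, and that it has an edge stabilizer $C'\subseteq C$, namely that of an edge of $Y$ at $p$.

The same argument, applied to $f^{-1}$ and $f(T)$, shows that $C$ is conjugate into $C'$. Hence $C'=C$, and $p$ is a leaf of $Y$. Every edge of $Y$ contains a translate of $p$, so $Y$ is a star, with the translates of $D$ attached to the leaves in $Ap$. This says that $R\vee f(T)=R_D$, so $f(T)=T$.
\end{proof}

\begin{prop}\label{nonseparating}
The automorphism $f$ fixes every nonseparating $\Z$-splitting $T\in\cG'$.
\end{prop}

\begin{proof}
By Proposition \ref{separating}, the $\Z$-splitting $f(T)$ is also nonseparating. Write $T=T_{Cd}$, with $R$, $v$ and $A$ as in Remark \ref{rose}. Choose any $y\in\Delta_v\smallsetminus Ad$, and consider the block $D=Cd\cup Cy$. The splitting $T_D$ is separating, since both ends of the petal are moved to the new vertex. So $f$ fixes $R_D=R\vee T_D$.

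The vertex $v_D$ of $R_D$ has stabilizer $C$. Its directions are those of $D$, and one more direction $z$ pointing to $v$. The sets $Cd$, $Cy$ and $\{d,y\}$ are blocks at $v_D$, and collapsing the orbit of $[v,v_D]$ shows that they define the same one-edge splittings there as they do at $v$ in $R$. In particular $T\in\lk(R_D)$, and hence $f(T)\in\lk(R_D)$. Let $\pi:D\cup\{z\}\to Y$ be the attaching map of $f(T)$ at $v_D$.

By Lemma \ref{blocks}(3), the free splitting $T_{\{d,y\}}$ is not compatible with $T$. So it is not compatible with $f(T)$ either, and $\pi(d)\neq\pi(y)$. Thus $Y$ has an edge, and $f(T)$ has an edge stabilizer $C'\subseteq C$. Applying the same argument to $f^{-1}$ and $f(T)$, we again get $C'=C$. So $Y$ is a single edge fixed by $C$, with $Cd$ attached to one endpoint and $Cy$ to the other. Depending on which endpoint carries $z$, we have $f(T)=T_{Cd}=T$ or $f(T)=T_{Cy}$.

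Suppose that $f(T)\neq T$. Since $y$ was arbitrary, we get $T_{Cy}=T_{Cgy}=T_{g^{-1}Cgy}$ for all $g\in A$. The blocks $Cy$ and $g^{-1}Cgy$ at $v$ both contain $y$, so they are equal by Lemma \ref{blocks}(1). As $y$ is free, $C$ is normal in $A$. This is impossible, because $A$ is free of rank at least two.
\end{proof}

It remains to quote the rigidity of the free splitting graph.

\begin{theo}[Aramayona--Souto {\cite[Theorem 1]{AS11}}]\label{as}
If $N\ge 3$, the action of $\Out(F_N)$ on $FS'_N$ defines an isomorphism $\Out(F_N)\to\Aut(FS'_N)$.
\end{theo}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{restrict} and Corollary \ref{invariant}, we have homomorphisms
\[
\Out(F_N)\longrightarrow\Isom(\cG)\longrightarrow\Aut(\cG')\longrightarrow\Aut(FS'_N),
\]
of which the last two are restrictions. The second map is injective by Proposition \ref{restrict}, and the third is injective by Propositions \ref{separating} and \ref{nonseparating}. The composition is an isomorphism by Theorem \ref{as}. Hence all three maps are isomorphisms.
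\end{proof}

\begin{rk}
Along the way we have obtained $\Aut(\cG')\cong\Out(F_N)$. This is the rigidity of the compatibility graphs of one-edge cyclic and of one-edge maximally-cyclic splittings, which is deduced from Theorem A in \cite[Section 6]{HW15}.
\end{rk}

\end{document}
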